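\documentclass[11pt,reqno]{amsproc}

\title[A short proof of well-posedness for SQG sharp fronts]{A short proof of well-posedness for SQG sharp fronts with unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varphi}
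\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Gancedo, Nguyen and Patel proved that sharp fronts of the surface quasigeostrophic equation are locally well-posed in $H^{2+s}$ for $0<s<\frac12$. We give a short, self-contained proof, valid for $0<s<1$, by reducing the contour dynamics to one scalar equation for the tangent angle whose coefficients contain no derivative of the unknown.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the surface quasigeostrophic (SQG) equation in the plane,
\begin{equation}\label{SQG}
\p_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{\frac12}.
\end{equation}
It describes the surface temperature of a rapidly rotating stratified fluid, and it is also a two-dimensional model for the 3D Euler equations \cite{CMT}. Every $L^2$ datum generates a global weak solution \cite{Re}. A \emph{sharp front}, or \emph{patch}, is a weak solution of the form
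\begin{equation}\label{front}
\theta(\cdot,t)=\theta^0\,\mathbf 1_{D(t)},
\end{equation}
where $\theta^0\ne0$ is a constant and $D(t)$ is a moving domain.

Rodrigo \cite{Ro} constructed smooth periodic fronts by a Nash--Moser scheme. Gancedo \cite{G} used a constant speed parametrization to obtain closed fronts in $H^k$, $k\ge3$, and C\'ordoba, C\'ordoba and Gancedo \cite{CCG} proved uniqueness in $C^{2+\delta}$. For the generalized SQG equations with a less singular velocity, $H^2$ patches were constructed by Gancedo and Patel \cite{GP}; see also \cite{JZ}. The first theorem for SQG itself that allows the curvature to be unbounded is due to Gancedo, Nguyen and Patel \cite{GNP}. We give a new proof of it.

\begin{theo}\label{SQGTheorem}
Let $s\in(0,1)$, and let $D(0)$ be a bounded domain whose boundary is a simple closed curve of class $H^{2+s}$. Then for some $T>0$ there is exactly one $H^{2+s}$ sharp front on $[0,T]$ that starts from $D(0)$.
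\end{theo}

The range in \cite{GNP} is $s\in(0,\frac12)$, and the extension to $s\in[\frac12,1)$ is anticipated there in a remark. Two later works reach the same or lower regularity. Ai and Avadanei \cite{AA} treat fronts that are graphs over the line, with $2+s$ derivatives, by paradifferential normal forms. Chen and Sun \cite{CS} recently proved well-posedness of closed fronts in $H^2$, the endpoint left open in \cite{GNP}. Both \cite{GNP} and \cite{CS} work with the vector-valued contour equation, and they estimate separately the terms produced by differentiating and subtracting its kernels. We show that in $H^{2+s}$ this analysis can be replaced by one identity and one lemma.

\subsection{Contour dynamics at constant speed}
Let $\T=\Rr/2\pi\Zz$. A prime denotes $\p_\g$, and
\[
f_-=f_-(\g,\eta)=f(\g)-f(\g-\eta),\qquad |\eta|\le\pi .
\]
The arc chord quantity of a curve $x:\T\to\Rr^2$ is $F(x)=|\eta|/|x_-|$. A simple closed curve of class $H^{2+s}$ is one that has a parametrization $x\in H^{2+s}$ with $F(x)\in L^\infty$. We call a family $x\in C^1(\T\times[0,T])$ \emph{admissible} if $\|x(t)\|_{H^{2+s}}$ and $\|F(x(t))\|_{L^\infty}$ are bounded on $[0,T]$. An \emph{$H^{2+s}$ sharp front} is a weak solution \eqref{front} whose boundaries $\p D(t)$ have an admissible parametrization.

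The contour equation of \cite{G,GNP} is
\begin{equation}\label{contour}
\p_tx=V+\lambda x',\qquad V=\int_{-\pi}^\pi\frac{x'_-}{|x_-|}\,d\eta,
\end{equation}
\begin{equation}\label{lambda}
\lambda(\g)=\frac{\g+\pi}{2\pi}\int_{-\pi}^\pi h\,d\xi-\int_{-\pi}^\g h\,d\xi,\qquad h=\frac{x'\cdot V'}{|x'|^2}.
\end{equation}
In other words, $\lambda$ is the periodic function such that $\lambda(-\pi)=0$ and $\lambda'+h$ is independent of $\g$. For $s<\frac12$, the following is the main theorem of \cite{GNP}.

\begin{theo}\label{mainTheorem}
Let $s\in(0,1)$, and let $x^o\in H^{2+s}(\T)$ have constant speed $|\p_\g x^o|$ and satisfy $F(x^o)\in L^\infty$. There is a time $T>0$, depending only on $s$, $\|x^o\|_{H^{2+s}}$ and $\|F(x^o)\|_{L^\infty}$, for which \eqref{contour}--\eqref{lambda} has exactly one solution $x\in C([0,T];H^{2+s}(\T))$ with $x(0)=x^o$ and $F(x)\in L^\infty(\T\times\T\times[0,T])$. Moreover, two admissible solutions with initial value $x^o$ coincide as long as both exist.
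\end{theo}

Theorem \ref{SQGTheorem} is deduced from Theorem \ref{mainTheorem} in Appendix \ref{app}.

\subsection{On the proof}
Write $x'=\ell e^{i\vp}$, where $\ell=\ell(t)$ is the speed, and change time by $d\tau=dt/\ell$. In Section \ref{sec:angle} we show that the angle $\vp$ solves the closed equation
\[
\p_\tau\vp=\cD\vp+a\vp'+R,\qquad a'=Q-\frac1{2\pi}\int_\T Q .
\]
Here $\cD$ is a fixed skew-adjoint Fourier multiplier. It carries the whole logarithmic singularity and drops out of every energy estimate. The terms $Q$ and $R$ are integrals against $d\eta/(\eta|\eta|)$ of expressions that are, respectively, quadratic and cubic in the increments of $\vp$. They contain no derivative of $\vp$. Since $\vp$ is H\"older continuous with an exponent above $\frac12$, counting powers of $\eta$ shows that $a$ is slightly better than Lipschitz and that $R$ is a semilinear term. This is Lemma \ref{lemm:est}, which contains all the estimates on $a$ and $R$ needed for both existence and uniqueness.

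Several other steps of \cite{GNP} become unnecessary. The speed does not appear in the equation, so the speeds of two solutions need not be compared. The arc chord quantity enters through a factor that we truncate, and it is then controlled by the continuity of $\vp$ in time. The truncated equation has no constraint, so the Galerkin method applies directly. We use no Littlewood--Paley theory and no existence theorem for smoother fronts.

The variables $(\vp,\ell)$ come from the work of Hou, Lowengrub and Shelley \cite{HLS} on interfaces with surface tension, and Ambrose \cite{A} used them to prove well-posedness in that setting. For graphs, the splitting into logarithmic dispersion and a cubic nonlinearity is found in \cite{HS,AA}. Kiselev and Luo \cite{KL} isolated a linear dispersive term in the curvature equation of generalized SQG patches. Comparing solutions at the level of $x'$ in $L^2$ follows \cite{CCG,GNP}. The second identity in \eqref{variance}, and the control of the tangential coefficient through an $L^1$ bound for its derivative, have counterparts in \cite[Section 3]{CS}. Closing a log-Lipschitz estimate to get uniqueness goes back to Yudovich \cite{Y}. The contribution of this paper is the derivative-free form of the angle equation and the proof that it allows.

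\begin{rema}
We do not treat the endpoint $s=0$ of \cite{CS}. Our difference estimate loses a logarithm, so it gives uniqueness but not the additional Lipschitz stability estimate of \cite[Theorem 5.1]{GNP}.
\end{rema}

\section{The equation for the tangent angle}\label{sec:angle}

\subsection{Preliminaries}\label{sec:prelim}
We identify $\Rr^2$ with $\Cc$. Norms are taken in $\g$. Integrals in $\eta$ are over $[-\pi,\pi]$, and integrals in $r$ or $\tilde r$ are over $[0,1]$. Fix $s\in(0,1)$ and exponents $\alpha,\sigma$ with
\begin{equation}\label{exponents}
s<\sigma<2\alpha-1,\qquad \alpha<\min\{1,\tfrac12+s\}.
\end{equation}
Then $\alpha>\frac12$, $\sigma<\alpha$ and $H^{1+s}\subset C^\alpha$. We give $H^s(\T)$ the inner product
\[
(f,g)_s=\int_\T f\cdot g\,d\g+\int_\T\int\frac{f_-\cdot g_-}{|\eta|^{1+2s}}\,d\eta\,d\g ,
\]
which is diagonal in the Fourier basis. Two standard inequalities will be used:
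\begin{equation}\label{Hs}
\|gf\|_{H^s}\le C\|g\|_{C^\sigma}\|f\|_{H^s},\qquad |(gf',f)_s|\le C\|g'\|_{L^\infty}\|f\|_{H^s}^2,
\end{equation}
the second for real $g\in C^1$ and real smooth $f$. The first follows from $(gf)_-=gf_-+g_-f(\g-\eta)$ and $\sigma>s$. For the second, write $(gf')_-=g\,\p_\g f_-+g_-\p_\eta f_-$ and integrate by parts on $\T\times\T$ to get
\[
-2(gf',f)_s=\int_\T g'f^2\,d\g+\int_\T\int f_-^2\Big(\frac{g'(\g)}{|\eta|^{1+2s}}+\p_\eta\frac{g_-}{|\eta|^{1+2s}}\Big)d\eta\,d\g .
\]
The bracket is at most $C\|g'\|_{L^\infty}|\eta|^{-1-2s}$ in absolute value.

Next, if $x\in H^{2+s}$ and $F(x)\in L^\infty$, then
\[
\Big\|\p_\g\frac{x'_-}{|x_-|}\Big\|_{L^2}\le C\frac{\|x''_-\|_{L^2}}{|\eta|}+C\frac{\|x'_-\|_{L^\infty}\|x'_-\|_{L^2}}{\eta^2}\le C\big(|\eta|^{s-1}+|\eta|^{-\frac12}\big),
\]
so $V,\lambda\in H^1$. If $x\in C([0,T];H^2)$ obeys these bounds uniformly in time, dominated convergence gives $V,\lambda\in C([0,T];H^1)$. By interpolation, this applies to every admissible family. It follows that every solution in the class of Theorem \ref{mainTheorem} is admissible, and that every admissible solution belongs to $C^1([0,T];H^1)$.

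\subsection{Reduction of the contour equation}
Let $n\in\Zz$ be the rotation number of $x^o$. Let $\cA$ be the set of real functions $\vp$ such that $\vp-n\g\in H^{1+s}(\T)$, and let
\[
\cA_M=\{\vp\in\cA:\ \|\vp'\|_{H^s}\le M\}.
\]
This is a convex, translation invariant set, and we equip it with the $L^2$ distance. For $\vp\in\cA$ put
\[
\zeta=e^{i\vp},\qquad \psi_r=\vp(\g)-\vp(\g-r\eta),\qquad m=\int e^{-i\psi_r}\,dr .
\]
Thus $\psi_1=\vp_-$, $|m|\le1$, $\int_{\g-\eta}^\g\zeta\,d\xi=\eta\,\zeta(\g)\,m$, and
\begin{equation}\label{variance}
1-\re m=\int(1-\cos\psi_r)\,dr,\qquad 1-|m|^2=\iint\big(1-\cos(\psi_r-\psi_{\tilde r})\big)\,dr\,d\tilde r .
\end{equation}
If $x'=\ell\zeta$ with $\ell>0$ independent of $\g$, then
\begin{equation}\label{dictionary}
F(x)=\frac1{\ell|m|},\qquad x''=i\ell\zeta\vp',\qquad \vp'=\ell^{-2}\im(\overline{x'}x'').
\end{equation}
By \eqref{Hs}, the conditions $x\in H^{2+s}$ and $\vp'\in H^s$ are therefore equivalent.

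Fix $c\in(0,1)$ and a smooth function $\chi$ on $[0,1]$ with $\chi(y)=y^{-1/2}$ for $y\ge c^2$. Set
\[
q=\chi(|m|^2),\qquad p=q^3\re m,
\]
so that $q=1/|m|$ wherever $|m|\ge c$. For every $\vp\in\cA$ define
\begin{equation}\label{QR}
Q=\int\frac{1-p\cos\vp_-}{\eta|\eta|}\,d\eta,\qquad R=\int\frac{\vp_--p\sin\vp_-}{\eta|\eta|}\,d\eta,\qquad b=2+\int\frac{q-1}{|\eta|}\,d\eta,
\end{equation}
\begin{equation}\label{a}
Q_0=\frac1{2\pi}\int_\T Q\,d\g,\qquad a(\g)=b(-\pi)+\int_{-\pi}^\g(Q-Q_0)\,d\xi,\qquad V=\int\frac{q\,\zeta_-}{|\eta|}\,d\eta,
\end{equation}
\begin{equation}\label{N}
\cD\vp=\int\frac{\eta\vp'-\vp_-}{\eta|\eta|}\,d\eta,\qquad \cN(\vp)=\cD\vp+a\vp'+R .
\end{equation}
When $x'=\ell\zeta$ and $|m|\ge c$, this $V$ is the one in \eqref{contour}. The operator $\cD$ annihilates linear functions. On periodic functions it is the Fourier multiplier with symbol
\[
2i\int_0^\pi\frac{k\eta-\sin k\eta}{\eta^2}\,d\eta=O\big(|k|\log(2+|k|)\big).
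\]
The symbol is imaginary, so $\cD$ is skew-adjoint in $L^2$ and in $H^s$.

In estimates on $\cA_M$, constants depend only on $s$, $c$ and $M$. There $|\psi_r|\le C|\eta|^\alpha$, so by \eqref{variance} the three numerators in \eqref{QR} are at most $C|\eta|^{2\alpha}$ in absolute value. Also, $L^2$ convergence in $\cA_M$ implies convergence in $H^{1+s/2}$, by interpolation. Since $2\alpha>1$, dominated convergence gives
\begin{equation}\label{cont}
Q,R,b,a,V:\cA_M\to C(\T)\quad\text{and}\quad \cN:\cA_M\to L^2(\T)\quad\text{are bounded and continuous.}
\end{equation}

The next identity is the basis of the proof. It does not require the curve with tangent $\zeta$ to be closed.

\begin{lemm}\label{lemm:identity}
Let $\vp\in\cA$ satisfy $\min|m|>c$. Then, in the sense of distributions,
\begin{equation}\label{identity}
\p_\g\big(V+(a-b)\zeta\big)=\big(i\cN(\vp)-Q_0\big)\zeta+E,\qquad \|E\|_{L^\infty}\le c^{-2}\Big|\int_\T\zeta\,d\g\Big| .
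\end{equation}
If $\ell\zeta=x'$ for a closed curve $x$, then $E=0$ and $(a-b)\zeta=\lambda x'$.
\end{lemm}

\begin{proof}
By mollification and \eqref{cont}, it suffices to prove \eqref{identity} for smooth $\vp$, with the explicit $E$ found below. We have
\[
V=(b-2)\zeta+\int w\,d\eta,\qquad w=\frac{\zeta(\g)-q\,\zeta(\g-\eta)}{|\eta|}.
\]
Since $q=1+O(\eta^2)$, the function $w$ is smooth up to $\eta=0$ from each side, and $w(\g,0^\pm)=\pm\zeta'(\g)$. Integrating $\p_\eta w$ over $(-\pi,0)$ and $(0,\pi)$, we obtain
\begin{equation}\label{step}
\p_\g(V-b\zeta)=\int(\p_\g+\p_\eta)w\,d\eta+E,\qquad E=w(\g,-\pi)-w(\g,\pi).
\end{equation}
The operator $\p_\g+\p_\eta$ annihilates $\zeta(\g-\eta)$ and maps $\int_{\g-\eta}^\g\zeta=\eta\zeta m$ to $\zeta(\g)$. Hence it maps $q/|\eta|=|\int_{\g-\eta}^\g\zeta|^{-1}$ to $-p/(\eta|\eta|)$, and
\[
(\p_\g+\p_\eta)w=\zeta\,\frac{i\eta\vp'-1+pe^{-i\vp_-}}{\eta|\eta|}
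=\zeta\,\frac{i(\eta\vp'-\vp_-)+i(\vp_--p\sin\vp_-)-(1-p\cos\vp_-)}{\eta|\eta|}.
\]
The integral in \eqref{step} is therefore $(i\cD\vp+iR-Q)\zeta$. Adding $(a\zeta)'=(Q-Q_0+ia\vp')\zeta$ gives the equation in \eqref{identity}. Moreover,
\[
E=\zeta(\g+\pi)\bigg(\Big|\int_{\g-\pi}^\g\zeta\,d\xi\Big|^{-1}-\Big|\int_\g^{\g+\pi}\zeta\,d\xi\Big|^{-1}\bigg).
\]
Both integrals have modulus at least $\pi c$, and their sum is $\int_\T\zeta$. This proves the bound for $E$.

For a closed curve, $\int_\T\zeta=0$ and $V\in H^1$. Then \eqref{identity} shows that $a-b\in H^1$, and its scalar product with $\zeta$ reads $\ell h+(a-b)'=-Q_0$. As $a-b$ is periodic and vanishes at $-\pi$, it equals $\ell\lambda$.
\end{proof}

Now let $x$ be an admissible solution of \eqref{contour}--\eqref{lambda} with $x'=\ell(t)\zeta$ and $\min|m|>c$. Since $x'\in C^1([0,T];L^2)$, we may write $\p_tx'=(\dot\ell+i\ell\p_t\vp)\zeta$. Lemma \ref{lemm:identity} then gives $\ell\p_t\vp=\cN(\vp)$ and $\dot\ell=-Q_0$. In the time $\tau=\int_0^tdt/\ell$ this system decouples:
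\begin{equation}\label{angle}
\p_\tau\vp=\cN(\vp),
\end{equation}
\begin{equation}\label{clock}
\ell(\tau)=\ell(0)\exp\Big(-\int_0^\tau Q_0\Big),\qquad t(\tau)=\int_0^\tau\ell .
\end{equation}
By a solution of \eqref{angle} we mean one that stays in some $\cA_M$ and is $C^1$ in $\tau$ with values in $L^2$. No lower bound on $|m|$ is imposed.

\section{A priori estimates for the nonlinearity}\label{sec:estimates}

Let $\rho(y)=y\log(e+1/y)$, with $\rho(0)=0$. A tilde marks the quantities associated with $\wt\vp$.

\begin{lemm}\label{lemm:est}
Let $\vp,\wt\vp\in\cA_M$ and $z=\vp-\wt\vp$. Then
\begin{gather}
\|Q\|_{C^\sigma}\le C,\label{estQ}\\
\|R-\wt R\|_{L^2}\le C\|z\|_{L^2},\qquad \|R-\wt R\|_{H^s}\le C\|z\|_{H^s},\label{estR}\\
\|a-\wt a\|_{L^\infty}\le C\rho(\|z\|_{L^2}).\label{esta}
\end{gather}
\end{lemm}

\begin{proof}
Let $\omega(\g,\eta)=\max_r|\psi_r|$. From $\vp\in C^\alpha$ and $\omega\le|\eta|\int|\vp'(\g-r\eta)|\,dr$ we get
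\begin{equation}\label{omega}
\|\omega\|_{L^\infty}\le C|\eta|^\alpha,\qquad \|\omega\|_{L^2}\le C|\eta| .
\end{equation}
For an integer $k\ge0$ and a function $f(\g,\eta)$, write $f=\cO_k$ if
\[
|f|\le C\omega^k\qquad\text{and}\qquad \|f(\cdot,\eta)\|_{\dot C^\alpha}\le C|\eta|^{(k-1)\alpha},
\]
uniformly in any parameters $r,\tilde r$. Then $\psi_r=\cO_1$, $\cO_{k+1}\subset\cO_k$ and $\cO_j\cO_k\subset\cO_{j+k}$. Sums and integrals in the parameters preserve each class, and a smooth function of a quantity in $\cO_0$ is in $\cO_0$. Interpolating between $L^\infty$ and $\dot C^\alpha$ gives $\|\cO_2\|_{C^\sigma}\le C|\eta|^{2\alpha-\sigma}$. Hence, by \eqref{exponents},
\begin{equation}\label{O2}
\int\|\cO_2\|_{C^\sigma}\frac{d\eta}{\eta^2}\le C .
\end{equation}

These rules give $\sin\psi_r=\cO_1$ and $1-\cos\psi_r=\cO_2$, and the same for $\psi_r-\psi_{\tilde r}$. By \eqref{variance} and $\chi(1)=1$, each of
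\[
1-\re m,\qquad 1-|m|^2,\qquad 1-q,\qquad 1-p,\qquad 1-p\cos\vp_-
\]
is $\cO_2$. Thus \eqref{estQ} follows from \eqref{O2}.

For the differences, we differentiate along the segment $\wt\vp+\eps z$, $0\le\eps\le1$, which lies in $\cA_M$. All quantities below are evaluated on this segment. Put $z_r=\p_\eps\psi_r=z(\g)-z(\g-r\eta)$ and $S_r=2\int\sin(\psi_r-\psi_{\tilde r})\,d\tilde r$. Then $S_r=\cO_1$ and $\int S_r\,dr=0$, and \eqref{variance} yields
\[
\p_\eps\re m=-\int z_r\sin\psi_r\,dr,\qquad \p_\eps|m|^2=-\int S_rz_r\,dr=\int S_r\,z(\g-r\eta)\,dr .
\]
Consequently $\p_\eps p=\int\cO_1z_r\,dr$ and $\p_\eps q=\int\cO_1\,z(\g-r\eta)\,dr$. The numerators of $R$ and $Q$ therefore satisfy
\begin{align*}
\p_\eps(\vp_--p\sin\vp_-)&=(1-p\cos\vp_-)z_1-\p_\eps p\,\sin\vp_-=\cO_2z_1+\int\cO_2z_r\,dr,\\
\p_\eps(1-p\cos\vp_-)&=p\,z_1\sin\vp_--\p_\eps p\,\cos\vp_-=\cO_1z_1+\int\cO_1z_r\,dr .
\end{align*}
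The first line, with \eqref{O2} and the product estimate in \eqref{Hs}, gives $\|\p_\eps R\|_{L^2}\le C\|z\|_{L^2}$ and $\|\p_\eps R\|_{H^s}\le C\|z\|_{H^s}$. Integration in $\eps$ proves \eqref{estR}.

In the second line we use the Cauchy--Schwarz inequality, the $L^2$ bound in \eqref{omega}, and $\|z_r\|_{L^2}\le2\min\{\|z\|_{L^2},M|\eta|\}$. This gives
\[
\|\p_\eps Q\|_{L^1}\le C\int\min\{\|z\|_{L^2},|\eta|\}\,\frac{d\eta}{|\eta|}\le C\rho(\|z\|_{L^2}).
\]
Finally, $\int|z(\g-r\eta)|\,dr\le|\eta|^{-\frac12}\|z\|_{L^2}$, so the formula for $\p_\eps q$ gives
\[
\|\p_\eps b\|_{L^\infty}\le C\|z\|_{L^2}\int|\eta|^{\alpha-\frac32}\,d\eta\le C\|z\|_{L^2}.
\]
Since $|\p_\eps a|\le\|\p_\eps b\|_{L^\infty}+2\|\p_\eps Q\|_{L^1}$, we obtain \eqref{esta}.
\end{proof}

\begin{prop}\label{prop:energy}
Every smooth $\vp\in\cA_M$ satisfies $|(\p_\g\cN(\vp),\vp')_s|\le C$.
\end{prop}

\begin{proof}
The map $\vp\mapsto R$ commutes with translations. Applying \eqref{estR} with $\wt\vp=\vp(\cdot-\delta)$, dividing by $\delta$ and letting $\delta\to0$, we find $\|R'\|_{H^s}\le C$. With $\kappa=\vp'$,
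\[
\p_\g\cN(\vp)=\cD\kappa+a\kappa'+a'\kappa+R' .
\]
The first term is orthogonal to $\kappa$. The second and third are controlled by \eqref{Hs}, because $a'=Q-Q_0$ is bounded in $C^\sigma$ by \eqref{estQ}.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\subsection{$L^2$ estimate for the angle}

\begin{prop}\label{prop:unique}
Two solutions of \eqref{angle} that agree at one time agree on their common interval of definition.
\end{prop}

\begin{proof}
The difference $z=\vp-\wt\vp$ satisfies
\[
\p_\tau z=\cD z+az'+(a-\wt a)\wt\vp'+R-\wt R .
\]
We multiply by $z$ and integrate, using $\int z\cD z=0$ and $\int azz'=-\frac12\int a'z^2$. By Lemma \ref{lemm:est}, the function $Y=\|z\|_{L^2}^2$ obeys
\[
\Big|\frac{dY}{d\tau}\Big|\le C\|z\|_{L^2}\,\rho(\|z\|_{L^2})\le C\rho(Y).
\]
Since $\int_0^1dy/\rho(y)=\infty$, Osgood's lemma gives $Y\equiv0$.
\end{proof}

\subsection{Uniqueness for the contour equation}
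Constant speed is assumed in Theorem \ref{mainTheorem} only at $t=0$, so we check that it persists. The argument is a one-dimensional case of the commutator method of \cite{DL}.

\begin{lemm}\label{lemm:speed}
If $x$ is an admissible solution of \eqref{contour}--\eqref{lambda} with $x(0)=x^o$, then $|x'|$ depends only on $t$.
\end{lemm}

\begin{proof}
We have $\p_t|x'|^2=\lambda\p_\g|x'|^2+2(\lambda'+h)|x'|^2$, and $\lambda'+h$ depends only on $t$. Thus $B=|x'|^2\exp(-2\int_0^t(\lambda'+h))$ solves $\p_tB=\lambda B'$, with $B,\lambda\in C([0,T];H^1)$. By Peano's theorem, each point of $\T\times[0,T]$ lies on a solution of $\dot X=-\lambda(X,t)$ defined on $[0,T]$. Along it,
\[
\bigg|\frac d{dt}\,\frac1\eps\int_X^{X+\eps}B\,d\g\bigg|=\frac1\eps\bigg|\int_X^{X+\eps}\big(\lambda(\g)-\lambda(X)\big)B'(\g)\,d\g\bigg|\le\|\lambda'\|_{L^2}\|B'\|_{L^2(X,X+\eps)}.
\]
The right side is bounded and tends to $0$ as $\eps\to0$. Hence $B(X(t),t)=B(X(0),0)=|\p_\g x^o|^2$, and $B$ is constant.
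\end{proof}

Let $x$ and $\wt x$ be admissible solutions on $[0,T]$ with initial value $x^o$. By Lemma \ref{lemm:speed}, both have constant speed. Choose their angles continuous in $(\g,t)$ and equal at $t=0$. By \eqref{dictionary}, we can fix $c$ and $M$ so that both angles lie in $\cA_M$ and satisfy $\min|m|>c$. Each of them solves \eqref{angle} in its own time $\tau$, so they agree as functions of $\tau$ by Proposition \ref{prop:unique}. By \eqref{clock}, the speeds and the functions $t(\tau)$ agree as well. Thus $x'=\wt x'$ on $[0,T]$. The right side of \eqref{contour} depends only on $x'$, so $x=\wt x$. This proves the uniqueness statements in Theorem \ref{mainTheorem}.

\section{Proof of the main result--Theorem \ref{mainTheorem}}\label{sec:existence}

It remains to construct the solution. We first solve for the angle.

\begin{prop}\label{prop:exist}
Given $M>0$, there is $\tau_0=\tau_0(s,c,M)>0$ such that, for each $\vp^o\in\cA_M$, equation \eqref{angle} has a solution $\vp:[-\tau_0,\tau_0]\to\cA_{2M}$ with $\vp(0)=\vp^o$ and $\vp'\in C([-\tau_0,\tau_0];H^s)$.
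\end{prop}

\begin{proof}
Let $\Pi_N$ be the projection onto the frequencies $|k|\le N$. By \eqref{cont} and Peano's theorem, the finite-dimensional system
\[
\p_\tau\vp_N=\Pi_N\cN(\vp_N),\qquad \vp_N(0)=n\g+\Pi_N(\vp^o-n\g)
\]
has a local solution. As long as $\vp_N\in\cA_{2M}$, Proposition \ref{prop:energy} and \eqref{cont} give
\begin{equation}\label{galerkin}
\|\vp_N'(\tau)\|_{H^s}^2\le\|\p_\g\vp^o\|_{H^s}^2+C|\tau|,\qquad \|\p_\tau\vp_N\|_{L^2}\le C .
\end{equation}
Hence $\vp_N$ exists and stays in $\cA_{2M}$ for $|\tau|\le\tau_0:=M^2/C$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([-\tau_0,\tau_0];L^2)$ to some $\vp$ with values in $\cA_{2M}$. By \eqref{cont}, $\vp(\tau)=\vp^o+\int_0^\tau\cN(\vp)$, so $\vp$ is a solution.

The function $\vp'$ is weakly continuous in $H^s$ and inherits the first bound in \eqref{galerkin}. It is therefore strongly continuous at $\tau=0$. The same construction can be started from $\vp(\tau_1)$ for any $\tau_1\in[-\tau_0,\tau_0]$, and by Proposition \ref{prop:unique} it reproduces $\vp$ near $\tau_1$. So $\vp'$ is strongly continuous at every time.
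\end{proof}

Now let $x^o$ be as in Theorem \ref{mainTheorem}, with $\|x^o\|_{H^{2+s}}+\|F(x^o)\|_{L^\infty}\le K$. All constants below depend only on $s$ and $K$. Write $\p_\g x^o=\ell^oe^{i\vp^o}$, so that $K^{-1}\le\ell^o\le CK$. By \eqref{dictionary}, we can fix $M$ and $c$ such that $\vp^o\in\cA_M$ and $|m|\ge2c$ for $\vp^o$. Let $\vp$ be the solution given by Proposition \ref{prop:exist}.

\smallskip
\noindent\emph{The arc chord condition.} Since $\p_\tau\vp$ is bounded in $L^2$,
\[
\|\vp(\tau)-\vp^o\|_{L^\infty}\le C\|\vp(\tau)-\vp^o\|_{L^2}^{\frac12}\|\vp(\tau)-\vp^o\|_{H^1}^{\frac12}\le C|\tau|^{\frac12}.
\]
The quantity $|m|=|\int e^{i\vp(\g-r\eta)}dr|$ changes by at most this amount. After decreasing $\tau_0$, we thus have $\min|m|>c$ on $[0,\tau_0]$. Define $\ell$ and $t$ by \eqref{clock}, with $\ell(0)=\ell^o$. As $Q_0$ is bounded, $C^{-1}\le\ell\le C$. So $t$ is an increasing $C^1$ function of $\tau$ whose range contains an interval $[0,T]$ with $T=T(s,K)>0$.

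\smallskip
\noindent\emph{The curve stays closed.} In the variable $t$, equations \eqref{angle}, \eqref{clock} and Lemma \ref{lemm:identity} give
\begin{equation}\label{recon}
\p_t(\ell\zeta)=\big(i\cN(\vp)-Q_0\big)\zeta=\p_\g\big(V+(a-b)\zeta\big)-E .
\end{equation}
Integrating over $\T$, we see that $Z=\int_\T\ell\zeta\,d\g$ satisfies $|\dot Z|\le C|Z|$. Since $x^o$ is closed, $Z(0)=0$. Hence $Z\equiv0$ and $E\equiv0$.

\smallskip
\noindent\emph{The solution.} Set
\[
x(t)=x^o+\int_0^t\big(V+(a-b)\zeta\big)\,d\tilde t .
\]
By \eqref{recon}, $x'=\ell\zeta$. The last assertion of Lemma \ref{lemm:identity} then shows that $x$ solves \eqref{contour}--\eqref{lambda}. By \eqref{dictionary} and \eqref{Hs}, we have $F(x)\le1/(c\ell)\le C$ and $x''=i\ell\zeta\vp'\in C([0,T];H^s)$. This completes the proof of Theorem \ref{mainTheorem}.\qed

\appendix
\section{Weak solutions and the contour equation}\label{app}

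We deduce Theorem \ref{SQGTheorem} from Theorem \ref{mainTheorem}, following the scheme of \cite{G,CCG}. The symmetries $\theta\mapsto k\theta(\cdot,kt)$, $k>0$, and $\theta\mapsto-\theta(x_1,-x_2,t)$ allow us to take $\theta^0=2\pi$. Curves are oriented counterclockwise, $\nu$ is the outer normal, and $\nabla^\perp=(-\p_2,\p_1)$. The function \eqref{front} is a weak solution of \eqref{SQG} if
\[
\frac d{dt}\int_{D(t)}g=\int_{D(t)}u\cdot\nabla g\qquad\text{for all }g\in C_c^\infty(\Rr^2).
\]

\smallskip
\noindent\emph{Normal velocity.} Let $y$ be an admissible parametrization of $\p D(t)$, and let $G_\eps=(|\cdot|^2+\eps^2)^{-1/2}$. The fields $u_\eps=\nabla^\perp G_\eps*\mathbf 1_{D(t)}=e^{-\eps\Lambda}u$ are smooth and divergence free, and they converge to $u$ in $L^2$. Green's formula gives $u_\eps=-\int_\T G_\eps(\cdot-y(\xi))y'(\xi)\,d\xi$. Since $y'\cdot\nu=0$, on the boundary we have
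\[
u_\eps\cdot\nu=\nu\cdot\int G_\eps(y_-)\,y'_-\,d\eta\longrightarrow V\cdot\nu
\]
boundedly. Hence $\int_Du\cdot\nabla g=\int_{\p D}g\,V\cdot\nu$. On the other hand, $\frac d{dt}\int_Dg=\int_{\p D}g\,\p_ty\cdot\nu$. So \eqref{front} is a weak solution if and only if
\begin{equation}\label{normal}
(\p_ty-V)\cdot\nu=0 .
\end{equation}

\smallskip
\noindent\emph{Constant speed.} For an admissible $y$, let $\zeta=y'/|y'|$ and $L(\g,t)=\int_{-\pi}^\g|y'|\,d\xi$. Then
\begin{equation}\label{length}
\p_tL=\big[\zeta\cdot\p_ty\big]_{-\pi}^\g-\int_{-\pi}^\g\zeta'\cdot\p_ty\,d\xi .
\end{equation}
Indeed, this is an integration by parts once $y$ is mollified in $\g$, and both $L$ and the right side converge uniformly because $y\in C^1\cap C([0,T];H^2)$. In particular $L$ is $C^1$. Put $\ell=L(\pi,t)/2\pi$ and $\Phi=-\pi+L/\ell$, and define $\wt x$ by $\wt x(\Phi(\g,t),t)=y(\g,t)$. Then $\wt x$ is $C^1$ and has constant speed $\ell$. The function $\wt x''\circ\Phi=\ell^2\zeta'/|y'|$ is bounded in $H^s$ by \eqref{Hs}. The maps $\Phi(\cdot,t)$ are uniformly bi-Lipschitz, so they preserve the $H^s$ norm and the arc chord bound up to constants. Thus $\wt x$ is admissible.

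Applied to the single curve $\p D(0)$, this produces a datum $x^o$ for Theorem \ref{mainTheorem}. The resulting solution satisfies \eqref{normal}, which proves the existence part of Theorem \ref{SQGTheorem}.

\smallskip
\noindent\emph{Uniqueness.} Consider any $H^{2+s}$ sharp front starting from $D(0)$, with a constant speed admissible parametrization $\wt x$. After a shift in $\g$ we have $\wt x(0)=x^o$. By \eqref{normal}, $\p_t\wt x=V+\wt\mu\,\wt x'$ with $\wt\mu$ continuous. Let $X$ be a solution of $\dot X=-\wt\mu(X,t)$ with $X(0)=-\pi$, and set $x(\g,t)=\wt x(\g+\pi+X(t),t)$. Then $x$ is admissible, $x(0)=x^o$, and $\p_tx=V+\mu x'$ with $\mu$ periodic and $\mu(-\pi,t)=0$. Formula \eqref{length} for $x$ becomes
\[
(\g+\pi)\dot\ell=\ell\mu(\g)+\int_{-\pi}^\g\zeta\cdot V'\,d\xi=\ell\Big(\mu(\g)+\int_{-\pi}^\g h\,d\xi\Big).
\]
So $\mu'+h$ is independent of $\g$, which means that $\mu=\lambda$. Therefore $x$ is an admissible solution of \eqref{contour}--\eqref{lambda}, and Theorem \ref{mainTheorem} determines it uniquely.\qed

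\end{document}
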